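# Cancelling Complementary Media in Arbitrary Surroundings

Claude

*Autonomous unpublished manuscript*

*Abstract*

According to Pendry and Ramakrishna, a medium and its sign-reversed mirror image cancel optically wherever they are placed. With uniformly vanishing absorption this is now known to be false in general, and existing proofs need special sources or extra layers. We show that cancellation is restored for every source and essentially every passive environment if the absorption is concentrated in a skin of vanishing thickness on the far face of the negative medium. The medium may be inhomogeneous and bianisotropic, and one absorption profile serves all environments. We give matching upper and lower bounds on the defect of the lens. A positive medium can be cancelled to every depth precisely when it has a unique continuation property. As applications, a single negative shell magnifies an object filling its whole core, and a complementary cloak works with no restriction on its radii.

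## 1. Introduction

A slab with $\varepsilon=\mu=-1$ focusses rays [1] and also restores evanescent waves [2]. Pendry and Ramakrishna [3] saw in this a general rule: any layer, followed by its mirror image with $\varepsilon,\mu$ reversed in sign, acts as if both had been cut out of space. They asserted the rule for any embedding medium, in the limit of small absorption. Their derivation constructs a lossless solution and does not take that limit.

The limit has proved troublesome. Fields can diverge near the negative material [4], and the resonance can hide a nearby object instead of imaging it [5]. Nguyen [6] proved this for objects of finite size and the full Maxwell equations, showing that a lens can act as a cloak and a cloak as a lens.

The strongest positive results are also due to Nguyen. With uniform absorption $\delta$ and piecewise $C^1$ materials, cancellation holds with error $O(\delta^{1/2})$ if the source is *compatible*, meaning that the ideal field can be continued right through the layer. For other sources the total field norm diverges [7]. To obtain a lens he confines the object to part of the core and adds a second shell. He also proves a version of the cloak of Lai et al [8], for $C^2$ objects surrounded by a sufficiently wide empty shell [9].

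Can the rule be recovered without these restrictions? It is known that the material behind a slab affects its resonances [10], and Meklachi et al [11] found that absorption there changes the distance at which a source causes blow-up. Here we leave the surroundings alone, keep the real parts of $\varepsilon,\mu$ as prescribed in [3], and choose only where the negative medium absorbs.

First we prove that a vanishingly thin absorbing skin is enough. Next we make the error explicit for stratified media, and use a coordinate transformation to obtain the lens and the cloak. We then show that unique continuation is necessary, and that uniformly small absorption cannot do the job. Finally we treat media of either sign.

## 2. A Lens Theorem for Arbitrary Surroundings

We work on $\Sigma\times\mathbb R$ with coordinates $(x,z)$, where $\Sigma$ is a smooth closed oriented surface. A flat torus describes a slab with any transverse periods, and a sphere will describe a shell. In units with $\omega=\varepsilon_0=\mu_0=1$, Maxwell's equations for $F=(\mathbf E,\mathbf H)$ with source $f$ are

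$$\mathcal DF=MF+f,\qquad \mathcal DF=(i\nabla\times\mathbf H,\,-i\nabla\times\mathbf E). \tag{1}$$

The $6\times6$ matrix $M$ has diagonal blocks $\varepsilon,\mu$. For matrices, Re and Im denote $(M+M^*)/2$ and $(M-M^*)/2i$.

Write $\langle u,y\rangle=\int u\cdot\bar y$, with norm $\|u\|$. Let $X$ be the space of fields with $F$ and $\mathcal DF$ square integrable. Unless another region is indicated, both refer to $\Omega=\Sigma\times(0,d)$.

We use the standard trace theory [12]. The tangential field $\gamma_tF$ on $z=t$ defines a bounded map of $X$ onto $\mathcal T=H^{-1/2}(\mathrm{curl},\Sigma)^2$, and traces are always measured in the norm of $\mathcal T$. Fields with equal traces on a common face join to a field of class $X$. We write $\gamma=\gamma_0$ and $X_0=\{F\in X:\gamma_dF=0\}$, and fix a bounded right inverse $\mathcal E:\mathcal T\to X_0$ of $\gamma$. The Hermitian flux form

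$$[\gamma F,\gamma F']=\int_\Sigma(\mathbf E\times\bar{\mathbf H}'+\bar{\mathbf E}'\times\mathbf H)\cdot\hat{\mathbf z} \tag{2}$$

identifies $\mathcal T$ with its dual. For Hermitian $M$ and $L=\mathcal D-M$, integration by parts over $t<z<t'$ gives

$$[\gamma_tu,\gamma_ty]-[\gamma_{t'}u,\gamma_{t'}y]=i\langle u,Ly\rangle-i\langle Lu,y\rangle. \tag{3}$$

*The pair of media*

The medium to be cancelled fills $\Omega$. It is measurable, lossless and positive,

$$M=M^*,\qquad \lambda\le M\le\lambda^{-1},\qquad\lambda>0, \tag{4}$$

and has the following unique continuation property.

**(U)** For each $0\le t<d$, a field of class $X$ in $t<z<d$ with $LF=0$ and $\gamma_dF=0$ is zero.

This holds when $M=\mathrm{diag}(\varepsilon,\mu)$ is real and Lipschitz on each of finitely many Lipschitz pieces. One extends the field by zero through $z=d$ and applies unique continuation piece by piece [13, 14].

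The complement fills $d<z<2d$. With $R$ reversing the $z$ components of $\mathbf E$ and $\mathbf H$, it is

$$M_c(x,2d-z)=R\,[-M(x,z)+i\sigma(z)\Gamma(x,z)]\,R. \tag{5}$$

For $\sigma=0$ this is the prescription of [3], extended to bianisotropic media in [15]. We choose

$$\sigma=1\ \text{ in } S=\Sigma\times(0,h),\qquad \sigma=\delta\ \text{ in } B=\Sigma\times(h,d), \tag{6}$$

so that the skin occupies $2d-h<z<2d$.

The matrix $\Gamma$ need only satisfy $\mathrm{Re}\,\Gamma\ge b$ and $|\Gamma|\le b^{-1}$ for a fixed $b>0$. It may be a small constant, so the skin can absorb as weakly as we please. A non-Hermitian $\Gamma$ allows errors in the real part of $M_c$ as large as the local absorption.

*The surroundings*

Remove $0<z<2d$ and join the two faces along a seam $z=0$. We call the result the closed-up system, with material $M_s$, and make three assumptions about it.

(i) It is well posed. Each square-integrable source of bounded support produces a unique outgoing field, locally of class $X$, which depends continuously on the source.

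It follows that each $j\in\mathcal T$ determines a unique outgoing field $e(j)$, source-free off the seam, whose traces $Z_\mp j$ on $z=0^\mp$ satisfy

$$Z_-j-Z_+j=j. \tag{7}$$

To construct it, extend $j$ to a field on one side of the seam and subtract the response to the source which that field requires. The maps $e$ and $Z_\pm$ are continuous.

(ii) It is passive: $\mathrm{Im}\,M_s\ge0$ and outgoing fields carry power away. The power that $e(j)$ loses by absorption and radiation is then proportional to

$$W(j)=\tfrac12\big([Z_+j,Z_+j]-[Z_-j,Z_-j]\big)\ge0. \tag{8}$$

(iii) In some collar $|z|<\ell$, the matrix $M_s$ is bounded and

$$\mathrm{Re}\,M_s+c\,\mathrm{Im}\,M_s\ge0\quad\text{for some constant } c\ge0. \tag{9}$$

Thus dielectrics and lossy metals of any shape may touch the pair, but lossless negative material may not.

Let a source in the surroundings produce the ideal field $\hat F$ in the closed-up system, with trace $a$ on the seam. With the pair in place, let $j$ be the tangential field at $z=0$ minus that at $z=2d$. By uniqueness the field outside the pair is $\hat F+e(j)$. Hence $\|j\|$ is equivalent to the $X$ norm of the error on any bounded region containing the collar. Let $P=\int\mathrm{Im}\,M_c\,F\cdot\bar F$ measure the power absorbed in the complement. We call $\|j\|^2+P$ the defect of the lens.

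We shall prove the following theorem.

*For each medium obeying (4) and (U) there is a function $0<\delta_0(h)\le\min(h,1)$, depending on that medium alone, with this property. For any surroundings obeying (i)–(iii) there are $h_0,C>0$ such that, when $h<h_0$ and $0<\delta\le\delta_0(h)$, every source in the surroundings produces a unique outgoing field, and*

$$C^{-1}K(a)^2\le\|j\|^2+P\le C\,K(a)^2, \tag{10}$$

*where*

$$K(a)^2=\inf\big\{\|LA\|^2+\|\sigma^{1/2}A\|^2:\ A\in X,\ \gamma A=a\big\}. \tag{11}$$

*Moreover $K(a)\to0$ as $h\to0$, for every $a\in\mathcal T$.*

In other words the outside field, near field included, converges to the ideal one, and the absorbed power tends to zero. Here and below, constants $C$ are independent of $h$, $\delta$ and the source.

The quantity $K$ measures how nearly the ideal field can be continued through the layer. It is a weighted form of the quasi-reversibility functional used for ill-posed Cauchy problems [16].

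*Folding the pair*

As in [3, 7], we reflect the field in the complement onto $\Omega$. Put $u=F|_\Omega$, $v(x,z)=RF(x,2d-z)$ and $q=u-v$. Reflection reverses the sign of $\mathcal D$, so the whole problem becomes

$$Lu=0,\qquad Lv=-i\sigma\Gamma v,\qquad q\in X_0,\qquad \gamma u=a+Z_-j,\qquad j=\gamma q. \tag{12}$$

Hence $v=-i(\sigma\Gamma)^{-1}Lq$. Inserting $u=q+v$ in (3) gives, for all $y\in X_0$,

$$T(q,y):=\langle(\sigma\Gamma)^{-1}Lq,Ly\rangle+i\langle q,Ly\rangle-[Z_-\gamma q,\gamma y]=[a,\gamma y]. \tag{13}$$

Conversely (13) implies (12). Compactly supported $y$ give $Lu=0$, and general $y$ then give the value of $\gamma u$.

By (3), $2\,\mathrm{Re}\,(i\langle q,Lq\rangle)=[\gamma q,\gamma q]$. Together with (7) and (8) this gives, for every $q\in X_0$,

$$\mathrm{Re}\,T(q,q)=P+W(\gamma q),\qquad P=\mathrm{Re}\,\langle(\sigma\Gamma)^{-1}Lq,Lq\rangle. \tag{14}$$

This $P$ is comparable to $\|\sigma^{-1/2}Lq\|^2$, and for a solution it is the absorbed power defined above.

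*Bounding the defect*

We need two inequalities, both proved in the Appendix. The first concerns only the medium and defines $\delta_0(h)$. For $\delta\le\delta_0(h)$ and all $q\in X_0$,

$$\|q\|_B\le h\|q\|+\lambda^{-1}\|\sigma^{-1/2}Lq\|. \tag{15}$$

The second rules out a resonance concentrated at the outer faces. For all small $h$, all $q\in X_0$, and all $V\in X(S)$ with $\gamma V=Z_+\gamma q$,

$$\|q\|\le C\big(\|Lq\|+\|q\|_B+\|V\|_S+\|LV\|_S\big). \tag{16}$$

Suppose that $q\in X_0$ solves the more general equation

$$T(q,y)=i\langle g,Ly\rangle-i\langle g',y\rangle\quad\text{for all } y\in X_0, \tag{17}$$

with $g,g'$ square integrable. Put $N=\|\sigma^{1/2}g\|+\|g'\|$ and $V=-i(\sigma\Gamma)^{-1}Lq-g$. Equation (17) then reads

$$i\langle q+V,Ly\rangle+i\langle g',y\rangle=[Z_-\gamma q,\gamma y].$$

Therefore $L(q+V)=-g'$ and $\gamma(q+V)=Z_-\gamma q$, so that $\gamma V=Z_+\gamma q$. Because $\sigma=1$ in $S$ and $\sigma\le1$ everywhere,

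$$\|Lq\|+\|V\|_S+\|LV\|_S\le C(P^{1/2}+N).$$

This is the step that uses the skin. Substituting it and (15) into (16), and taking $h$ small enough to absorb the term $Ch\|q\|$, we find

$$\|q\|\le C(P^{1/2}+N).$$

On the other hand (14) and (17) give $P\le CN(P^{1/2}+\|q\|)$. The last two inequalities together yield

$$\|q\|^2+\|Lq\|^2+P\le CN^2. \tag{18}$$

Every bounded antilinear functional on $X_0$ has the form in (17), with $N$ at most a constant times its norm. Hence the operator defined by $T$ is injective and has closed range. If $T^*y=0$ then $\mathrm{Re}\,T(y,y)=0$. Since $T+T^*\ge0$, this gives $(T+T^*)y=0$, so $Ty=0$ and $y=0$. Thus $T$ is invertible, which proves existence and uniqueness.

By (3), equation (13) is the case $g=A$, $g'=LA$ of (17), for any $A$ with $\gamma A=a$. So (18) gives the upper bound in (10).

For the lower bound take $A=v-\mathcal EZ_+j$. Its trace is $a$, and $Lv=-i\sigma\Gamma v$ shows that $\|LA\|^2+\|\sigma^{1/2}A\|^2\le C(P+\|j\|^2)$.

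It remains to show that $K\to0$. We use the duality between unique continuation and approximation [17]. Suppose $g$ is orthogonal to $Ly$ for all $y\in X$ with $\gamma y=0$. Then $Lg=0$, equation (3) gives $\gamma_dg=0$, and (U) gives $g=0$. These fields $Ly$ are therefore dense in $L^2$, so we can choose $A$ with $\gamma A=a$ and $\|LA\|$ as small as we wish. With $A$ fixed, $\|\sigma^{1/2}A\|\to0$ by dominated convergence. This completes the proof.

We add a remark on absorbing surroundings. If $\mathrm{Im}\,M_s$ is uniformly positive in a layer adjoining the back face, no skin is needed. In that case $\|Z_+j\|^2\le CW(j)$. Using (15) and (16) with one fixed small $h$ and $V=\mathcal EZ_+\gamma q$ gives $\|q\|^2\le C(P+W)$ for $\sigma\equiv\delta\le\delta_0(h)$. Equations (14) and (17) again give (18), so (10) holds with uniform absorption, for compatible and incompatible sources alike.

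## 3. Some Examples: Stratified Media

In general our argument gives no formula for $\delta_0(h)$. We can be explicit when $\varepsilon$ and $\mu$ in $\Omega$ are scalar functions of $z$. The surroundings remain arbitrary and need not be stratified.

The Appendix shows that the theorem then holds, for small $h$, along any family with

$$h\to0,\qquad h\ln(1/\delta)\to\infty. \tag{19}$$

It also evaluates $K$. Let $a_\kappa$ be the component of $a$ with transverse wave number $\kappa$, where $\kappa^2$ is an eigenvalue of $-\nabla_\Sigma^2$. With $\asymp$ denoting equality up to constant factors,

$$\|j\|^2+P\asymp\sum_\kappa\min\{1,(1+\kappa)h\}\,\|a_\kappa\|^2. \tag{20}$$

The thickness of the skin is therefore the resolution of the lens. By (19) it need exceed $d/\ln(1/\delta)$ only by a factor that grows arbitrarily slowly.

That logarithmic scale is the familiar limit for a uniform slab [18], and no other compensator improves on it. Let $\Omega$ be a planar vacuum layer. Follow it by any passive structure with $|M_c|\le C$ and $\mathrm{Im}\,M_c\ge\delta$ in a layer of fixed thickness adjoining $z=d$. Then $\|\gamma_du\|^2\le CP/\delta$.

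Let $y$ be an evanescent wave decaying as $e^{-pz}$, where $p=\sqrt{\kappa^2-1}$, with $\|\gamma y\|=1$. Choose a unit vector $a$ of the same wave number with $|[a,\gamma y]|\ge C^{-1}$. Equation (3) gives $[a+Z_-j,\gamma y]=[\gamma_du,\gamma_dy]$, and hence

$$C^{-1}\le\|j\|+e^{-pd}\delta^{-1/2}P^{1/2}. \tag{21}$$

The defect is thus bounded away from zero once $p\ge\ln(1/\delta)/2d$.

## 4. A Spherical Lens and a Cloak by Coordinate Transformation

A bi-Lipschitz change of coordinates with Jacobian $J$, where $\det J>0$, preserves the class $X$ and replaces each block $\varepsilon$ of $M$ by $J\varepsilon J^T/\det J$. It preserves all our hypotheses, an isotropic absorption becoming an admissible matrix $\Gamma$. The theorem therefore applies to deformed shells, including polyhedral ones.

For spheres we use the logarithmic radial coordinate of [3]. Let $\Sigma$ be the unit sphere and put

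$$r=r_3e^{-z},\qquad r_2=r_3e^{-d},\qquad r_1=r_3e^{-2d},\qquad m=r_3/r_1=r_2^2/r_1^2.$$

In Cartesian terms, a medium $M$ in $r_2<r<r_3$ has the complement

$$M_c(\mathbf r)=-\frac{r_2^2}{r^2}\,R\,M\!\left(\frac{r_2^2}{r^2}\mathbf r\right)R+i\sigma,\qquad r_1<r<r_2. \tag{22}$$

Here $R$ reverses radial components, and $\sigma=1$ for $r_1<r<r_1e^h$, with $\sigma=\delta$ elsewhere. Closing the gap dilates the core by $m$, so a core material $M_O$ becomes

$$M_s(\mathbf r)=m^{-1}M_O(\mathbf r/m),\qquad r<r_3. \tag{23}$$

Condition (i) holds whenever the closed-up $\varepsilon,\mu$ are real, symmetric, uniformly positive, piecewise $C^1$, and equal to one outside a ball [7, Lemma 4]. Conditions (ii) and (iii) are then immediate.

For the lens, take vacuum in $r>r_2$. The single shell

$$\varepsilon=\mu=-r_2^2/r^2+i\sigma \tag{24}$$

makes any such object in $r<r_1$ appear from $r>r_3$, in the limit, as its magnified copy (23). The object may fill the core and touch the shell. The theorem of [7] for this shell confines the object to $r<r_1^2/r_2$ and fills the rest of the core with $\varepsilon=\mu=m$. In the $(x,z)$ frame vacuum has $\varepsilon=\mu=r_3e^{-z}$, so the explicit results (19) and (20) apply. They also apply to the $1/r$ media of [3], which become uniform in that frame.

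For the cloak, let $r_2<r<r_3$ contain any object obeying (4) and (U), and give the core $\varepsilon=\mu=m$. By (23) the closed-up system is empty space, so the scattered field in $r>r_3$ tends to zero for every external source. The object may be discontinuous and may fill the shell, and $r_3/r_2$ may be any number greater than one. In [9] the object is $C^2$, lies in $r<2r_2$, and $r_3/r_2$ must exceed a constant that depends on the object.

## 5. Two Conditions That Cannot Be Dropped

First we show that *if (U) fails, some layer $t<z<d$ cannot be cancelled by any structure placed behind it*.

Let $y\ne0$ violate (U). If its tangential components vanished on every plane, the normal components of $\mathcal Dy$ would vanish too. Then $My\cdot\bar y=\mathcal Dy\cdot\bar y=0$, and so $y=0$. Hence $\gamma_ty\neq0$ for some $t$.

Take $t<z<d$ as the layer to be cancelled. By (3), every source-free field $u$ in it has $[\gamma_tu,\gamma_ty]=0$, whatever lies beyond $z=d$. Since $\gamma_tu=a+Z_-j$,

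$$\|j\|\ge C^{-1}\,|[a,\gamma_ty]|. \tag{25}$$

Every $a\in\mathcal T$ is produced by a source, namely $(\mathcal D-M_s)A$ for a field $A$ supported in the collar with trace $a$. For suitable sources the error therefore has a positive lower bound, independent of the compensator.

Combined with section 2, this shows that (U) is necessary and sufficient for all the layers $t<z<d$ to be cancellable. The condition can fail. Demchenko [19] constructed positive $\varepsilon,\mu$, Hölder continuous of every order below one, for which Maxwell's equations have a nonzero solution of compact support. Placing its support inside one period of a slab gives a violation of (U). Some continuous positive media therefore have no complement at all.

Next we show that *uniformly small absorption cannot replace the skin, for any medium obeying (4)*.

Let the surroundings just behind the pair copy the front of the medium, so that $M_s=M$ for $0<z<\ell<d$. A Veselago slab in vacuum is an example. Allow any profile $\sigma$ with a positive lower bound and $|\sigma\Gamma|\le s$, and suppose that the system with the pair in place is well posed.

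On $0<z<\ell$, solve $(L+i\sigma\Gamma)v_n=0$ with tangential $\mathbf E$ zero at $z=\ell$, and equal at $z=0$ to a sequence of unit vectors tending weakly to zero. This problem is well posed because $\mathcal D$ is self-adjoint between perfect conductors and $\sigma\,\mathrm{Re}\,\Gamma$ is uniformly positive. Hence $v_n$ tends weakly to zero in $X$. The imaginary part of (30) below then shows that $v_n\to0$ strongly away from the two faces.

Let $\chi(z)$ be a smooth cut-off, equal to one near $z=0$ and to zero near $z=\ell$. Then $(L+i\sigma\Gamma)\chi v_n\to0$, while the trace theorem keeps $\|\chi v_n\|$ away from zero.

Place the reflection of $\chi v_n$ in the complement, $\chi v_n$ itself behind the back face, and zero elsewhere. The traces match. This field has a source $-i\sigma\Gamma\chi v_n$ behind the lens, together with sources tending to zero. Letting $n\to\infty$ at fixed absorption, we find that within the layer behind the lens

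$$\sup_{f\ne0}\ \|F\|/\|f\|\ge1/s. \tag{26}$$

By the uniform boundedness principle, along any sequence of profiles with $s\to0$ some fixed source produces unbounded fields outside the pair.

## 6. Media of Either Sign: an Equivalent Resistive Sheet

Now let $M$ be any bounded Hermitian matrix, possibly negative or indefinite, and assume only (i) and (ii) of the surroundings. We add the same absorption $i\sigma$ at mirror points of both halves, so that $Lu=i\sigma u$ and $Lv=-i\sigma v$.

Then $Lq=i\sigma(u+v)$ and $L(u+v)=i\sigma q$, and (3) gives

$$[\gamma u+\gamma v,\gamma y]=Q(q,y):=\langle\sigma^{-1}Lq,Ly\rangle+\langle\sigma q,y\rangle,\qquad y\in X_0. \tag{27}$$

Taking $\gamma y=0$ shows that $q$ minimises $Q(q,q)$ among fields in $X_0$ with trace $j$. Thus (27) relates the sum of the fields on the two faces to their jump through a positive Hermitian form. *At any finite absorption the pair is exactly equivalent to a nonlocal, purely resistive sheet of zero thickness.* Related variational principles for quasistatic resonance appear in [20].

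Including the surroundings gives

$$Q(q,y)-[(Z_-+Z_+)\gamma q,\gamma y]=2[a,\gamma y]. \tag{28}$$

As with (13), this is equivalent to the full problem. At $y=q$ the left side has real part $Q(q,q)+2W(\gamma q)$, so the Lax–Milgram lemma gives a unique solution.

In place of (U), assume that for each small $h$ the traces $\gamma_hw$ of solutions of $Lw=0$ in $B$ are dense in $\mathcal T$. This holds for any planar stratified medium whose $2\times2$ block of $zz$ components has a bounded inverse, since each Fourier component then obeys a linear ordinary differential equation. Hyperbolic media and metal–dielectric stacks are included. We show that with the profile (6),

$$\lim_{h\to0}\ \limsup_{\delta\to0}\|j\|=0. \tag{29}$$

Fix $h$ and let $\delta\to0$. Since $Q(q,q)\le2|[a,\gamma q]|$ and $Q$ controls the norm of $X(S)$, both stay bounded. In particular $\|Lq\|_B\to0$.

Pass to a subsequence with weak limit $q_*$ in $X(S)$. For each $w$ above, $[\gamma_hw,\gamma_hq]=i\langle w,Lq\rangle_B\to0$. Hence $\gamma_hq_*=0$, and $q_*$ extended by zero belongs to $X_0$.

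Let $T_S$ be the left side of (28) with its volume integrals restricted to $S$. Then $T_S(q,q_*)=2[a,\gamma q_*]$ and $\mathrm{Re}\,T_S(q,q)\le2\,\mathrm{Re}\,[a,\gamma q]$. Therefore

$$\mathrm{Re}\,T_S(q-q_*,q-q_*)\le2\,\mathrm{Re}\,[a,\gamma(q-q_*)]-\mathrm{Re}\,T_S(q_*,q-q_*)\to0,$$

so $j\to\gamma q_*$. Also $\|q_*\|^2+\|Lq_*\|^2\le2|[a,\gamma q_*]|$. Applying (3) to $A=\mathcal Ea$ and $q_*$ now gives

$$\|\gamma q_*\|\le C(\|A\|_S+\|LA\|_S).$$

The right side does not depend on the subsequence and vanishes as $h\to0$, which proves (29).

## 7. Conclusions

Complementary media cancel independently of their surroundings, provided that the absorption retreats into a thin skin instead of vanishing uniformly. For positive media the only obstruction is failure of unique continuation, and the defect is given up to constants by (11). The spherical lens and the complementary cloak then need no buffer layers.

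Where the hypotheses of [7, 9] hold, those results converge as a power of $\delta$, which is faster than (20). The gain here is the removal of those hypotheses, and (21) shows that in general only logarithmic resolution is possible. We have worked at a single frequency, with sources outside the pair, and with closed or periodic layers. The corner lenses of [3], whose thickness shrinks to zero at an edge, are not covered.

## Appendix

We use the div–curl lemma of Murat and Tartar [21] in the following form. If $G_n$ tends weakly to zero in $L^2$ on an open set and $\mathcal DG_n$ is bounded in $L^2$, then

$$\int\psi\,\mathcal DG_n\cdot\bar G_n\to0 \tag{30}$$

for every smooth $\psi$ of compact support. The lemma applies because both halves of $\mathcal DG_n$ are divergence-free and both halves of $G_n$ have bounded curl.

*Proof of (15)*

Fix $h$. The right side of (15) increases as $\delta$ decreases. If no $\delta_0$ exists, there are therefore $\delta_n\to0$ and $q_n\in X_0$ with

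$$\|q_n\|=1,\qquad\|q_n\|_B>h+\lambda^{-1}\|\sigma_n^{-1/2}Lq_n\|. \tag{31}$$

Then $\|Lq_n\|\le\lambda$ and $\|Lq_n\|_B\to0$. A subsequence converges weakly in $X_0$ to a field $q$ with $Lq=0$ in $B$. By (U), $q=0$ in $B$.

Put $G_n=q_n-q$ and extend it by zero beyond $z=d$. Choose a smooth $0\le\chi(z)\le1$, compactly supported in $z>0$ and equal to one on $B$. By (4) and (30),

$$\lambda\|\chi G_n\|^2\le\langle\chi^2(\mathcal D-L)G_n,G_n\rangle\le o(1)+\|LG_n\|\,\|\chi G_n\|.$$

Weak convergence gives $\|LG_n\|^2=\|Lq_n\|^2-\|Lq\|^2+o(1)$. Hence

$$\|q_n\|_B\le\|\chi G_n\|\le\lambda^{-1}\|Lq_n\|+o(1).$$

This contradicts (31), because $\sigma_n\le1$.

*Proof of (16)*

If (16) fails, there are $h_n\to0$ and fields $q_n,V_n$ with $\gamma V_n=Z_+\gamma q_n$ and $\|q_n\|=1$, for which all four terms on its right tend to zero. The $q_n$ are bounded in $X$ and concentrate in layers $S_n$ of vanishing volume, so they tend weakly to zero in $X$. By continuity, $e_n=e(\gamma q_n)$ tends weakly to zero in $X$ on each half of the collar.

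Extend $q_n$ by zero beyond $z=d$. On $|z|<\ell$ define

$$G_n(z)=\begin{cases}e_n(z),&z<0,\\ V_n(z)+q_n(z),&0<z<h_n,\\ RV_n(2h_n-z)+q_n(z),&h_n<z<2h_n,\\ e_n(z-2h_n)+q_n(z),&z>2h_n.\end{cases} \tag{32}$$

The traces match at all three interfaces, by (7) and $\gamma V_n=Z_+\gamma q_n$. Thus $G_n$ is bounded in $X$. It tends weakly to zero because the two middle layers shrink and translation is strongly continuous in $L^2$.

Apply (30) with $\psi(z)\ge0$ equal to one near $z=0$. Terms containing $V_n$, $Lq_n$, or the part of $q_n$ outside $S_n$ tend to zero. There remains

$$\langle Mq_n,q_n\rangle_{S_n}+\int\psi_n\,M_se_n\cdot\bar e_n\to0,$$

where $\psi_n(z)$ is $\psi(z)$ for $z<0$ and $\psi(z+2h_n)$ for $z>0$. Multiply by $1-ic$ and take the real part. By (4) and (9) the result is at least $\lambda\|q_n\|_{S_n}^2$, which tends to $\lambda$. This is a contradiction.

*Proof of (19) and (20)*

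Let $Y$ be a normalised eigenfunction with $-\nabla_\Sigma^2Y=\kappa^2Y$. Expand fields in the orthonormal vectors $\nabla Y/\kappa$, $\hat{\mathbf z}\times\nabla Y/\kappa$ and $Y\hat{\mathbf z}$. With a prime denoting $\partial/\partial z$,

$$\nabla\times\mathbf E=(-E_2',\ E_1'-\kappa E_3,\ -\kappa E_2). \tag{33}$$

Harmonic tangential fields and constant normal fields obey the same formula with $\kappa=0$. For a stratified medium $L$ does not couple the modes, so we treat them one at a time.

Put $k=1+\kappa$ and $w=(E_1,H_1,kE_2,kH_2)$. The squared trace norm of a mode is comparable to $|w|^2/k$. The components of $\mathcal DF=MF+LF$ give

$$|F|\le C(|w|+|LF|),\qquad|w|\le C(|F|+|LF|),\qquad|w'|\le Ck(|w|+|LF|). \tag{34}$$

For $q\in X_0$ we have $w(d)=0$, so Gronwall's inequality gives $\|q\|_B\le e^{C_1k}\|Lq\|_B$ for a constant $C_1$. Set $k_*=\ln(1/\delta)/(2C_1)$. Modes with $k\le k_*$ then obey

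$$\|q\|_B\le\delta^{-1/2}\|Lq\|_B. \tag{35}$$

For the higher modes write $\boldsymbol\alpha=\nabla\times\mathbf H$ and $\boldsymbol\beta=\nabla\times\mathbf E$. From (33),

$$\kappa\,\boldsymbol\alpha\cdot\bar{\mathbf E}=(\alpha_3\bar E_1)'-\alpha_3\bar\beta_2-\alpha_2\bar\beta_3,$$

and likewise with $\mathbf E$ and $\mathbf H$ exchanged. Multiply by $\chi^2$, where $\chi=\min(z/h,1)$, and integrate by parts. The boundary terms vanish, and for $h\le1$,

$$|\langle\chi^2\mathcal Dq,q\rangle|\le\frac{C}{\kappa h}\big(\|q\|^2+\|Lq\|^2\big).$$

Since $\lambda\|\chi q\|^2\le\|Lq\|\,\|\chi q\|+|\langle\chi^2\mathcal Dq,q\rangle|$, we obtain for $\kappa h\ge1$

$$\|q\|_B^2\le C\|Lq\|^2+\frac{C}{\kappa h}\|q\|^2. \tag{36}$$

Under (19), $k_*h\to\infty$. Summing (35) and (36) in squares over the modes gives

$$\|q\|_B\le C(k_*h)^{-1/2}\|q\|+C\|\sigma^{-1/2}Lq\|.$$

This can replace (15), since section 2 needs only that the coefficient of $\|q\|$ tends to zero. The theorem therefore holds under (19).

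To evaluate $K$, consider one mode $A$ with trace $a_\kappa$, and let $t=\min(h,1/k)$. By (34),

$$|w(0)|^2\le\frac2t\int_0^t|w|^2+2t\int_0^t|w'|^2\le\frac Ct\int_0^t\big(|A|^2+|LA|^2\big).$$

The mode therefore contributes at least $C^{-1}\min(1,kh)\|a_\kappa\|^2$ to $K^2$.

For the upper bound, apply $\mathcal E$ to the part of $a$ with $kh\ge1$. For each mode with $kh<1$, take the solution of $LA=0$ with trace $a_\kappa$. It obeys $|A(z)|\le Ce^{Ckz}|w(0)|$, so

$$\|\sigma^{1/2}A\|^2\le C\big(h+\delta e^{C/h}\big)|w(0)|^2\le Ckh\,\|a_\kappa\|^2.$$

The last step holds because (19) gives $\delta e^{C/h}\le e^{-1/h}\le h$ for small $h$. Together with (10), this proves (20).
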